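\documentclass[aip,cp,amsmath,amssymb,reprint]{revtex4-2}
\usepackage{amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fm{\mathfrak{m}}
\def\fa{\mathfrak{a}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\C{\mathbb{C}}
\def\ep{\varepsilon}
\def\q{\bm{q}}
\def\p{\bm{p}}
\def\ad{\mathrm{ad}\,}
\def\tr{\mathrm{tr}}
\newcommand{\br}[2]{[\![#1,#2]\!]}

\begin{document}

\title{Integrable higher order NLS systems on Hermitian symmetric spaces: a classification to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the integrable higher order perturbations of the Fordy--Kulish system on an arbitrary irreducible Hermitian symmetric space, to every order in the small parameter. Up to local changes of variables, such a perturbation is determined by its dispersion law and a solution of the generalised classical Yang--Baxter equation for the isotropy algebra, and all such data occur. One higher symmetry implies a commuting hierarchy. For perturbations invariant under the isotropy group the solutions are found explicitly, and the flows of the quadratic pencil appear as special cases. At first order all integrable perturbations are written down. Invariant equations with real coefficients meet no first order obstacle in rank one, and exactly two in higher rank.
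\end{abstract}

\maketitle

\section{Introduction}

\subsection{Higher order NLS models on symmetric spaces}

Every Hermitian symmetric space carries an integrable multi-component nonlinear Schr\"odinger (NLS) system \cite{FK}. Lax operators quadratic in the spectral parameter add derivative NLS systems \cite{Fo,GGI}, Fokas--Lenells systems \cite{GI21} and rational flows \cite{I22}. These are surveyed by Ivanov \cite{I23}, who also expands two of the scalar flows in a small parameter. They become higher order NLS (HNLS) equations, which he labels by the ratio of three first order coefficients. Here we solve the converse problem. We determine all HNLS systems on a given symmetric space that are integrable up to a given order, together with a complete set of invariants.

For one component, the first order theory is due to Kodama \cite{Ko}. Obstacles to integrability appear at second order \cite{KM97,DMS}, and the exactly integrable third order equations are listed in \cite{NR}. Perturbations of the vector NLS equation were studied by Kodama and Mikhailov \cite{KM01}, and we claim no novelty at first order in rank one. Homogeneous multi-component systems are also well studied. Cubic NLS systems correspond to Jordan pairs \cite{Sv}, and many derivative NLS systems are constructed or classified in \cite{GS,OS,TW}. We know of no earlier classification to all orders in the multi-component case.

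Our tools are the symbolic method and its divisibility arguments \cite{SW,MN}, and the analysis of resonances of Zakharov and Schulman \cite{ZS}. That higher conservation laws force a Yang--Baxter equation is a familiar principle of scattering theory \cite{Pa}. We prove a version of it for local classical flows, together with its converse, and then reduce the equation to the isotropy algebra.

\subsection{Hermitian symmetric spaces}

Let $\fg$ be a complex simple Lie algebra and let
\[
\fg=\fm^-\oplus\fk\oplus\fm^+
\]
be the eigenspaces of $\ad J$ for the eigenvalues $-1,0,1$. We use the following standard facts \cite{He}. The subspaces $\fm^\pm$ are abelian and $[\fm^+,\fm^-]=\fk$. They are faithful irreducible $\fk$-modules, dual to each other under the Killing form $\langle\,,\rangle$. The isotropy algebra $\fk$ is the sum of its centre $\C J$ and simple ideals $\fk_1,\dots,\fk_{\nu-1}$. The projectors on these $\nu$ summands are $\pi_0,\dots,\pi_{\nu-1}$, and $K$ is the compact isotropy group.

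Let $q\in\fm^+$, $p\in\fm^-$ and $D=-i\partial_x$. The Fordy--Kulish system and its next flow are $i(q,p)_t=H_2$ and $i(q,p)_t=H_3$, where
\begin{equation}\label{FK}
\begin{split}
H_2&=\big(D^2q+[[q,p],q],\ -D^2p+[[q,p],p]\big),\\
H_3&=\big(D^3q+3[[q,p],Dq],\ D^3p-3[[q,p],Dp]\big).
\end{split}
\end{equation}
For the space {\bf A.III} the variables are rectangular matrices and $[[q,p],q]=2\q\p\q$. The reduction $\p=-\q^\dagger$ gives $i\q_t+\q_{xx}+2\q\q^\dagger\q=0$.

\subsection{Outline of the results}

A \emph{field} is a pair $X=(X^+,X^-)$ of differential polynomials in $q,p$ with values in $\fm^+$ and $\fm^-$, invariant under the phase rotation $(q,p)\to(e^{i\phi}q,e^{-i\phi}p)$. Fields form a Lie algebra under $\br XY=Y'[X]-X'[Y]$, where the prime is the Fr\'echet derivative. We give $q$, $p$ and $D$ weight one. A field has \emph{weight} $w$ if its components are homogeneous of weight $w+1$. It has \emph{dispersion} $\omega$ if its linear part is $(\omega(D)q,-\omega(-D)p)$.

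A \emph{perturbation} is a formal series
\begin{equation}\label{pert}
i(q,p)_t=F=H_2+\sum_{j\ge1}\ep^jF^{(j)},
\end{equation}
where $F^{(j)}$ is any field of weight $2+j$. This is the form produced by multiple scale expansions. No Hamiltonian structure or $K$-invariance is assumed.

Fix $1\le N\le\infty$. All series are taken modulo $\ep^{N+1}$. Following \cite{KM97}, we use approximate symmetries as the test of integrability. We call $F$ \emph{integrable to order $N$} if $\br FG=0$ for some $G=\sum_{j\ge0}\ep^jG^{(j)}$, where $G^{(j)}$ has weight $m+j$, $G^{(0)}$ has dispersion $k^m$, and $m\ge3$. Two perturbations are \emph{equivalent} if they are related by a local change of variables $\exp(\ad Z)$, where $Z=\sum_{j\ge1}\ep^jZ^{(j)}$ and $Z^{(j)}$ has weight $j$.

An \emph{$r$-matrix} for $\fk$ is a series
\begin{equation}\label{rform}
r(k,k')=\frac{\mathrm{Id}}{k-k'}+\sum_{j\ge1}\ep^jR_j(k,k'),
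\end{equation}
with $R_j$ an $\mathrm{End}\,\fk$-valued homogeneous polynomial of degree $j-1$, such that
\begin{equation}\label{CYBE}
[r_{12}x,r_{13}y]=r_{13}[r_{32}x,y]+r_{12}[x,r_{23}y],\qquad x,y\in\fk .
\end{equation}
Here $r_{ij}=r(k_i,k_j)$. In tensor notation \eqref{CYBE} is the generalised classical Yang--Baxter equation $[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{32},r_{13}]=0$, see \cite{BV,Sk}. The gauge transformations are
\begin{equation}\label{gauge}
r\to e^{-\ad x(k)}\,r(k,k')\,e^{\ad x(k')},\qquad x(k)=\sum_{j\ge1}\ep^jk^jx_j,\quad x_j\in\fk .
\end{equation}

\begin{theorem}\label{T1}
The equivalence classes of perturbations integrable to order $N$ are in one-to-one correspondence with the pairs consisting of a dispersion $\omega=k^2+\sum_{j\ge1}\ep^j\omega_jk^{2+j}$ and a gauge class of $r$-matrices for $\fk$. Every such perturbation has mutually commuting symmetries with dispersions $k^m$, for all $m\ge2$.
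\end{theorem}

The pair $(\omega,r)$ is read off from the linear and cubic terms of $F$. The next two sections prove Theorem~\ref{T1}. We then solve \eqref{CYBE} for $K$-invariant perturbations to all orders (Theorem~\ref{T2}), and for arbitrary perturbations at first order (Theorem~\ref{T3}).

\section{Commuting flows and the Yang--Baxter equation}

\subsection{Symbols and resonances}

Let $\cL_n$ be the space of fields of degree $2n+1$ in $q,p$, and let $X_{[n]}$ be the component of $X$ in $\cL_n$. For $X\in\cL_n$, substitute
\[
q=\sum_{i=1}^{n+1}a_ie^{ik_ix},\qquad p=\sum_{j=1}^{n}b_je^{-il_jx}
\]
in $X^+$ and keep the part that is multilinear in the amplitudes. It equals $e^{il_{n+1}x}$, with $l_{n+1}=\sum k_i-\sum_{j\le n}l_j$, times a tensor-valued polynomial, the \emph{symbol} of $X^+$. Symbols are exactly the polynomials that are symmetric in the pairs $(k_i,a_i)$ and in the pairs $(l_j,b_j)$. For $X^-$ the roles of $q$ and $p$ are exchanged, and $k_{n+1}$ is the output wave number. Put
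\[
\Omega_\omega=\sum_{i=1}^{n+1}\big(\omega(k_i)-\omega(l_i)\big),\qquad \Omega_m=\Omega_{k^m}.
\]
The entries of a symbol lie in the polynomial ring $P_n=\C[k_1,\dots,l_{n+1}]/(\Omega_1)$.

The linear fields are polynomials $B(k)$ with values in $\fa=\mathfrak{gl}(\fm^+)\oplus\mathfrak{gl}(\fm^-)$, acting on the waves $ae^{ikx}$ and $be^{-ikx}$. We regard $\fk$ as a subalgebra of $\fa$, so that $J=(1,-1)$. The linear field with dispersion $\omega$ is $\omega J$, and
\begin{equation}\label{hom}
\br{\omega J}{X}=\Omega_\omega X .
\end{equation}

\begin{lemma}\label{L1}
(i) For $n=1$, $\Omega_2=-2(l_1-k_1)(l_1-k_2)$ divides every $\Omega_\omega$. When $\{l_1,l_2\}=\{k_1,k_2\}=\{k,k'\}$, the quotient $h_\omega=\Omega_\omega/\Omega_2$ equals
\[
\frac{\omega'(k)-\omega'(k')}{2(k-k')}.
\]
(ii) $\Omega_2,\dots,\Omega_{n+1}$ is a regular sequence in $P_n$. For $n=2$, the ideal $(\Omega_2,\Omega_3)$ consists of all polynomials that vanish whenever $l$ is a permutation of $k$.

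\noindent(iii) For $n\ge2$ and $m\ge3$, $\Omega_2$ and $\Omega_m$ are coprime in $P_n$.
\end{lemma}

\begin{proof}
(i) $\Omega_\omega$ vanishes at $l_1=k_1$ and at $l_1=k_2$. The value of the quotient follows by differentiating in $l_1$, with $l_2=k_1+k_2-l_1$.

(ii) By Newton's identities, $\Omega_1=\dots=\Omega_{n+1}=0$ means that $l$ is a permutation of $k$. This set has codimension $n+1$, so the sequence is regular. The Jacobian is of Vandermonde type and has full rank where the $k_i$ are distinct. A generically reduced complete intersection is reduced \cite[Ch.~18]{Ei}, so the ideal is radical.

(iii) $\Omega_2$ is a quadratic form of rank $2n\ge4$, hence irreducible. If it divided $\Omega_m$, then at $l=k$ the differential $d\Omega_m$ would be a combination of $d\Omega_1$ and $d\Omega_2$. The values $k_i^{m-1}$ would then be an affine function of $k_i$, which fails for three generic numbers.
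\end{proof}

We write $h_m$ for $h_{k^m}$. Whenever a symbol lies in an ideal generated by some of the $\Omega_m$, its coefficients can be chosen homogeneous and can be symmetrised. They are then symbols of fields of the appropriate weight.

Let $U=\fm^+\otimes\fm^-$, with its natural action of $\fa$, and let $\mu:U\to\fk$ be the map $\mu(a\otimes b)=[a,b]$. Let $\cM$ be the space of linear maps $s:U\to\fa$ for which $s(a\otimes b)a'$ is symmetric in $a,a'\in\fm^+$ and $s(a\otimes b)b'$ is symmetric in $b,b'\in\fm^-$. By the Jacobi identity, $\mu\in\cM$.

The \emph{amplitude} $T_X(k,k'):U\to\fa$ of a cubic field describes how a pair of waves with wave number $k'$ acts on a wave with wave number $k$. In terms of symbols,
\[
T_X(k,k')(a'\otimes b')\,a=X^+(k,k';k')(a,a',b'),\qquad
T_X(k,k')(a'\otimes b')\,b=X^-(k,k';k')(b,b',a').
\]
The amplitude of a general field is that of its cubic part. For $H_2$ it is $2\mu$.

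\begin{lemma}\label{L2}
The map $X\mapsto T_X$ on $\cL_1$ has kernel $\Omega_2\cL_1$. Its image consists of the polynomials $T$ with $T(k,k)\in\cM$.
\end{lemma}

\begin{proof}
The amplitude prescribes the value $t$ of $X^+$ at $l_1=k_2$. By symmetry it also prescribes the value $\tilde t$ at $l_1=k_1$, obtained by exchanging $(k_1,a_1)$ and $(k_2,a_2)$. With Lemma~\ref{L1}(i), this gives the kernel. The two values agree at $k_1=k_2$ exactly when the first symmetry in the definition of $\cM$ holds. In that case
\[
X^+=\frac{(l_1-k_1)\,t-(l_1-k_2)\,\tilde t}{k_2-k_1}
\]
is a symbol with the prescribed values. The same argument applies to $X^-$.
\end{proof}

For a linear field $B$ the definitions give
\begin{equation}\label{lin}
T_{\br BX}(k,k')(u)=T_X(k,k')\big(B(k')u\big)-\big[B(k),T_X(k,k')(u)\big],\qquad u\in U.
\end{equation}
This vanishes for $B=\omega J$.

\subsection{Necessary conditions}

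Let $F$ be integrable to order $N$, with symmetry $G$.

\begin{lemma}\label{L3}
$F$ and $G$ have dispersions $\omega=k^2+O(\ep)$ and $\chi=k^m+O(\ep)$.
\end{lemma}

\begin{proof}
The cubic part of $\br FG=0$ is $\br{F_{[0]}}{G_{[1]}}=\br{G_{[0]}}{F_{[1]}}$. At order $\ep^0$ it gives $T_G=2h_m\mu+O(\ep)$, where
\[
h_m=\frac m2\sum_{i=0}^{m-2}k^ik'^{\,m-2-i}.
\]
Suppose that both linear parts are multiples of $J$ below order $j\ge1$. At order $j$ they are $k^{2+j}b$ and $k^{m+j}c$, with $b,c\in\fa$. By \eqref{lin},
\[
h_m\big(k^{2+j}[b,\mu(u)]-k'^{\,2+j}\mu(bu)\big)=k^{m+j}[c,\mu(u)]-k'^{\,m+j}\mu(cu).
\]
The coefficients of $k^{m+j-1}k'$ and $k\,k'^{\,m+j-1}$ give $[b,\mu(u)]=0$ and $\mu(bu)=0$. The same relations for $c$ follow. By Schur's lemma the first relation makes $b=(b^+,b^-)$ a pair of scalars, and the second gives $b^++b^-=0$. Thus $b,c\in\C J$.
\end{proof}

The cubic part now reads $\Omega_\omega G_{[1]}=\Omega_\chi F_{[1]}$. Since $h_\omega=1+O(\ep)$ is invertible,
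\begin{equation}\label{cubic}
F_{[1]}=h_\omega X,\qquad G_{[1]}=h_\chi X
\end{equation}
for a unique series $X$ of cubic fields. We define
\begin{equation}\label{rho}
\rho(k,k')=\frac{T_X(k,k')}{2(k-k')}=\frac{T_F(k,k')}{\omega'(k)-\omega'(k')}.
\end{equation}
For $u_2,u_3\in U$, put
\begin{equation}\label{E}
E=\big[\rho_{12}(u_2),\rho_{13}(u_3)\big]+\rho_{12}\big(\rho_{23}(u_3)u_2\big)-\rho_{13}\big(\rho_{32}(u_2)u_3\big)\in\fa .
\end{equation}

\begin{lemma}\label{L4}
Let $X$ be any cubic field, and let $\rho=T_X/2(k-k')$. Put $v_{ij}=\omega'(k_i)-\omega'(k_j)$, $w_{ij}=\chi'(k_i)-\chi'(k_j)$ and $\Delta=w_{12}v_{13}-v_{12}w_{13}$. Evaluate the symbol of $\br{h_\omega X}{h_\chi X}$ on one wave with wave number $k_1$ and two pairs $u_i=a_i\otimes b_i$ with wave numbers $k_i$, $i=2,3$. The result is $\Delta E$ applied to the first wave.
\end{lemma}

\begin{proof}
Let the first wave be a $q$-wave; the other case is symmetric. The symbol is a sum of nine terms, one for each choice of three of the five waves to feed into the inner copy of $X$. Each term is the composition of the two copies of $X$, multiplied by
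\[
h_\chi^{\rm out}h_\omega^{\rm in}-h_\omega^{\rm out}h_\chi^{\rm in}.
\]

In three terms the inner waves have three different wave numbers $k_1,k_2,k_3$. For these $\Omega_2^{\rm in}\ne0$ generically. Also $\Omega^{\rm out}=-\Omega^{\rm in}$ for every dispersion, because the total $\Omega$ vanishes. Hence $h^{\rm out}=h^{\rm in}$, and these terms vanish.

In the other six terms the inner copy contains one of the pairs, and both copies are given by the amplitude. By Lemma~\ref{L1}(i), the amplitudes of $h_\omega X$ and $h_\chi X$ are $v_{ij}\rho_{ij}$ and $w_{ij}\rho_{ij}$. The inner pair $u_3$ acts on the first wave, on $a_2$ or on $b_2$. These three terms add up to
\[
(w_{12}v_{13}-v_{12}w_{13})\,\rho_{12}(u_2)\rho_{13}(u_3)+(w_{12}v_{23}-v_{12}w_{23})\,\rho_{12}\big(\rho_{23}(u_3)u_2\big).
\]
Both coefficients equal $\Delta$, since $v_{23}=v_{13}-v_{12}$ and $w_{23}=w_{13}-w_{12}$. The last three terms follow by exchanging $2$ and $3$, which changes the sign of $\Delta$.
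\end{proof}

The quintic part of $\br FG=0$ is
\[
\Omega_\omega G_{[2]}-\Omega_\chi F_{[2]}+\br{F_{[1]}}{G_{[1]}}=0 .
\]
The first two terms vanish at $l=k$. Since $m\ge3$, we have $\Delta\ne0$ at $\ep=0$. Therefore $E=0$.

We call a series $\rho$ \emph{admissible} if it has the following three properties:
\begin{itemize}
\item $(k-k')\rho=\mu+\sum_{j\ge1}\ep^jt_j(k,k')$, with $t_j$ a homogeneous polynomial of degree $j$;
\item the residue $s(k)=(k-k')\rho|_{k'=k}$ takes values in $\cM$;
\item $E=0$.
\end{itemize}
We have shown that an integrable perturbation has a dispersion $\omega$ and an admissible $\rho$.

\subsection{Construction of the hierarchy}

There are no further conditions on $\omega$ and $\rho$.

\begin{lemma}\label{L5}
For every admissible $\rho$ there are commuting series $G_m$, $m\ge2$, with dispersions $k^m$ and amplitudes $m(k^{m-1}-k'^{\,m-1})\rho$. The coefficient of $\ep^j$ in $G_m$ is a field of weight $m+j$.
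\end{lemma}

\begin{proof}
By Lemma~\ref{L2}, choose $X$ with $T_X=2(k-k')\rho$. The series $k^mJ+h_mX$ commute up to and including $\cL_1$.

Let $n\ge2$, and suppose that the $G_m$ have been built up to $\cL_{n-1}$ and commute up to $\cL_{n-1}$. Let $e_{ab}$ be the component of $\br{G_a}{G_b}$ in $\cL_n$. Adding terms $Y_m\in\cL_n$ to the $G_m$ changes $e_{ab}$ by $\Omega_aY_b-\Omega_bY_a$. For any choice of these terms, the Jacobi identity gives
\begin{equation}\label{cyc}
\Omega_ae_{bc}+\Omega_be_{ca}+\Omega_ce_{ab}=0 .
\end{equation}

We claim that $e_{23}\in(\Omega_2,\Omega_3)$. For $n=2$, Lemma~\ref{L4} and $E=0$ show that $e_{23}$ vanishes at $l=k$. By the symmetry of symbols it vanishes at all permutations, and Lemma~\ref{L1}(ii) applies. For $n\ge3$, \eqref{cyc} gives $\Omega_4e_{23}\in(\Omega_2,\Omega_3)$, and the claim follows because $\Omega_2,\Omega_3,\Omega_4$ is a regular sequence.

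We may thus choose $Y_2$ and $Y_3$ so that $e_{23}=0$. Then \eqref{cyc} gives $\Omega_2e_{3b}=\Omega_3e_{2b}$. So $\Omega_2$ divides $e_{2b}$, and we choose $Y_b$, $b\ge4$, so that $e_{2b}=0$. Finally \eqref{cyc} gives $\Omega_2e_{ab}=0$ for all $a,b$, which completes the step.

Every step preserves weights. A field in $\cL_n$ has weight at least $2n$, so each power of $\ep$ receives only finitely many terms.
\end{proof}

At $\ep=0$ we have $G_2=H_2$. Since $h_3=\frac32(k_1+k_2)$, we also have $G_3=H_3$. For any dispersion $\omega$, the series
\begin{equation}\label{model}
F_{\omega,\rho}=G_2+\sum_{j\ge1}\ep^j\omega_jG_{2+j}
\end{equation}
is therefore an integrable perturbation with data $(\omega,\rho)$.

\begin{lemma}\label{L6}
Every integrable perturbation $F$ with data $(\omega,\rho)$ is equivalent to $F_{\omega,\rho}$.
\end{lemma}

\begin{proof}
Put $\tilde F=F_{\omega,\rho}$, and let $\tilde G$ be the combination of the series in Lemma~\ref{L5} that has the same dispersion $\chi$ as $G$. At $\ep=0$ we have $F=\tilde F$. There $G-\tilde G$ commutes with $H_2$ and has no linear part. Its lowest component is annihilated by $\Omega_2$, so $G=\tilde G$ at $\ep=0$.

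Suppose that the two pairs agree below order $j\ge1$, and also at order $j$ in $\cL_0,\dots,\cL_{n-1}$, where $n\ge1$. Let $\delta F$ and $\delta G$ be the components of $F-\tilde F$ and $G-\tilde G$ at order $j$ in $\cL_n$. Subtracting the two commutation relations gives
\[
\Omega_2\,\delta G=\Omega_m\,\delta F .
\]
We have $\delta F=\Omega_2Z$ for a field $Z\in\cL_n$ of weight $j$. For $n=1$ this follows from Lemma~\ref{L2}, because the amplitudes agree. For $n\ge2$ it follows from Lemma~\ref{L1}(iii). Hence $\delta G=\Omega_mZ$.

By \eqref{hom}, the transformation $\exp(\ep^j\ad Z)$ removes both differences. It changes neither the earlier terms nor $\omega$, $\chi$, $\rho$. Only finitely many steps are needed at each order, and the lemma follows by induction.
\end{proof}

\section{Reduction to the isotropy algebra}

Every equivalence is the product of one with linear $Z$ and one whose $Z$ has no linear part. The second kind preserves $\omega$ and $\rho$. The first kind preserves $\omega$ and, by \eqref{lin}, acts as
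\begin{equation}\label{biggauge}
\rho(k,k')(u)\to M(k)^{-1}\,\rho(k,k')\big(M(k')u\big)\,M(k),\qquad M=\exp\sum_{j\ge1}\ep^jk^jx_j,\quad x_j\in\fa .
\end{equation}
By Lemmas~\ref{L5} and \ref{L6}, it remains to identify the admissible $\rho$ modulo \eqref{biggauge} with the $r$-matrices modulo \eqref{gauge}. The algebra $\fa$ acts on $\cM$ by
\[
(x\star s)(u)=[x,s(u)]-s(xu).
\]

\begin{lemma}\label{L7}
(i) An element $x\in\fa$ satisfies $x\star\mu=0$ if and only if $x\in\fk$.

\noindent(ii) Every $\fk$-invariant $S\in\cM$ with values in $\fk$ is a multiple of $\mu$.
\end{lemma}

\begin{proof}
(i) Elements of $\fk$ annihilate $\mu$ by the Jacobi identity. Conversely, if $x\star\mu=0$, then $x$ normalises $\fk=\mu(U)$. Acting on $\fk$ by the commutator in $\fa$, it defines a derivation of $\fg$ that preserves the grading. This derivation is inner and commutes with $\ad J$, so it comes from $\fk$.

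(ii) In $\fg$, replace the bracket $[a,b]$ of $a\in\fm^+$ and $b\in\fm^-$ by $S(a\otimes b)$, and keep the other brackets. The invariance and the two symmetries of $S$ are exactly the Jacobi identities for the new bracket. The new Killing form is unchanged on $\fk\times\fk$. By Schur's lemma it equals $c\langle\,,\rangle$ on $\fm^+\times\fm^-$, for some $c\in\C$. Its invariance gives
\[
\langle y,S(a\otimes b)\rangle=c\langle[y,a],b\rangle=c\langle y,[a,b]\rangle,\qquad y\in\fk .
\]
The form is non-degenerate on $\fk$, so $S=c\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\rho$ be admissible, with residue $s$. Taking the residue of $E=0$ at $k_1=k_2$, and then a further residue, gives
\begin{equation}\label{res}
\rho(k,k')(u)\star s(k)=0,\qquad s(k)(u)\star s(k)=0 .
\end{equation}
The second relation is the Jordan pair identity, as in \cite{Sv}.

\emph{Step 1: the residue can be normalised to $\mu$.} Suppose that $s=\mu+\ep^jk^jS+O(\ep^{j+1})$. By \eqref{res},
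\begin{equation}\label{linJ}
S(u)\star\mu+\mu(u)\star S=0 .
\end{equation}
So the image of $S$ in $\cM/(\fa\star\mu)$ is $\fk$-invariant. The $\fk$-module $\cM$ is completely reducible, because $J$ acts trivially on it. Hence $S=S_0+x\star\mu$, with $S_0$ invariant and $x\in\fa$.

The transformation \eqref{biggauge} with $M=\exp(\ep^jk^jx)$ replaces $S$ by $S_0$. Now \eqref{linJ} reads $S_0(u)\star\mu=0$. By Lemma~\ref{L7}, $S_0$ takes values in $\fk$ and equals $c\mu$. Since $c\mu=(-c,0)\star\mu$, a second transformation removes it. By induction we reach $s=\mu$.

\emph{Step 2: $\rho$ takes values in $\fk$.} This follows from the first relation in \eqref{res} and Lemma~\ref{L7}(i).

\emph{Step 3: $\rho$ factors through $\mu$.} The residue of $E=0$ at $k_2=k_3$ is
\[
\rho_{12}\big(\mu(u_3)u_2+\mu(u_2)u_3\big)=0 .
\]
Taking $u_2\in\ker\mu$ shows that $\rho$ vanishes on $\fk\cdot\ker\mu$. By Schur's lemma the invariants in $U$ form a line. As $\mu$ is surjective and $U$ is completely reducible, $\mu$ maps this line onto $\C J$. So $\ker\mu$ has no trivial summand, and $\fk\cdot\ker\mu=\ker\mu$.

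Thus $\rho=r\circ\mu$ with $r$ of the form \eqref{rform}. Since $\mu(xu)=[x,\mu(u)]$ for $x\in\fk$, the equation $E=0$ becomes \eqref{CYBE}. Conversely, every $r$-matrix gives an admissible $\rho=r\circ\mu$.

By Lemma~\ref{L7}(i) and induction on $j$, a transformation \eqref{biggauge} preserves $s=\mu$ exactly when all $x_j$ lie in $\fk$. It then acts on $r$ by \eqref{gauge}. This proves the correspondence. The commuting symmetries are the images of the $G_m$ under the equivalence of Lemma~\ref{L6}.
\end{proof}

Equation \eqref{CYBE} involves $\fk$ alone, and solutions for different ideals of $\fk$ can be added. For instance, on each simple ideal one may take $r=\ep\varrho(\ep(k-k'))$, where $\varrho$ is any Belavin--Drinfeld solution \cite{BD} with residue $\mathrm{Id}$. In this way the Manakov system has an elliptic deformation. On {\bf A.III} an elliptic solution for one simple ideal can be combined with a trigonometric solution for the other.

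\section{Invariant flows and the quadratic pencil}

\subsection{Invariant perturbations to all orders}

\begin{theorem}\label{T2}
Let $F$ be $K$-invariant and integrable to order $N$. Its gauge class contains exactly one $r$-matrix of the form
\begin{equation}\label{inv}
r=f_0(k,k')\,\pi_0+\sum_{s=1}^{\nu-1}\frac{\lambda_s'(k')}{\lambda_s(k)-\lambda_s(k')}\,\pi_s,\qquad \lambda_s=k+\sum_{j\ge1}\ep^j\lambda_{s,j}k^{j+1},
\end{equation}
where $f_0$ is a scalar series of the form \eqref{rform}. Every choice of $\omega$, $f_0$ and the $\lambda_s$ is realised by a $K$-invariant perturbation. Moreover, $F$ can be continued to a perturbation that is integrable to all orders.
\end{theorem}

\begin{proof}
If $F$ is invariant, then $S=S_0$ at each stage of Step~1, and only scalar transformations are needed. So $r$ commutes with $\ad\fk$. The $\nu$ summands of $\fk$ are pairwise non-isomorphic irreducible modules, hence $r=\sum f_s\pi_s$.

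Equation \eqref{CYBE} puts no condition on $f_0$. For $f=f_s$ with $s\ge1$ it reads
\begin{equation}\label{ff}
f_{12}f_{13}=f_{13}f_{32}+f_{12}f_{23}.
\end{equation}
The functions in \eqref{inv} satisfy \eqref{ff}, by partial fractions in $\lambda_s$. They are the rational solution written in the coordinate $\lambda_s$.

Conversely, let $\varphi(k)$ be the value of $f-1/(k-k')$ at $k'=k$. The limit $k_3\to k_2$ in \eqref{ff} gives $f^2=\partial_{k'}f+2\varphi(k')f$. So $g=1/f$ solves the linear problem
\[
\partial_{k'}g=2\varphi(k')g-1,\qquad g(k,k)=0 .
\]
Its unique solution is $g=(\lambda(k)-\lambda(k'))/\lambda'(k')$, where $\lambda''=-2\varphi\lambda'$, $\lambda(0)=0$ and $\lambda'(0)=1$.

For uniqueness, suppose that \eqref{gauge} relates two series of the form \eqref{inv}, and let $j\le N$ be the first index with $\ad x_j\ne0$. At order $j$ the two series differ by $\ad x_j$ times a non-zero polynomial. So $\ad x_j$ is a combination of the $\pi_s$. This is impossible, since it has zero trace on every summand of $\fk$.

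For invariant data, each choice in the proof of Lemma~\ref{L5} can be averaged over $K$, which makes \eqref{model} invariant. Finally, extend $\omega$, $f_0$ and the $\lambda_s$ by zero coefficients beyond order $N$. Then \eqref{inv} solves \eqref{CYBE} exactly, so \eqref{model} is integrable to all orders. By Theorem~\ref{T1}, a transform of it agrees with $F$ modulo $\ep^{N+1}$.
\end{proof}

The invariant classes therefore acquire exactly $\nu+j$ new parameters at order $j$. One belongs to the dispersion, one to each simple ideal, and $j$ to the centre.

\subsection{Flows of the quadratic pencil}

We now locate the Kaup--Newell (KN), Gerdjikov--Ivanov (GI) and Fokas--Lenells (FL) systems of \cite{Fo,GGI,GI21,I23}, which belong to integrable hierarchies. After passing to a carrier wave and rescaling, their $q$-equations are
\begin{align*}
\text{KN:}&\quad iq_t=D^2q+(1+\ep D)[[q,p],q],\\
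\text{GI:}&\quad iq_t=D^2q+[[q,(1-\ep D)p],q]+\ep^2(\text{quintic term}),\\
\text{FL:}&\quad (1+\ep D)\,iq_t=D^2q+[[q,p],(1+\ep D)q].
\end{align*}
In each case the amplitude is $t(k,k')\mu$ with a scalar $t$. Normalising the residue of \eqref{rho} gives $r=f\,\mathrm{Id}$, with
\[
f=\frac{t(k,k')}{t(k',k')}\,\frac{\omega''(k')}{\omega'(k)-\omega'(k')}.
\]
With $\eta=1+\ep k$ and $\eta'=1+\ep k'$, the results are as follows.
\begin{center}
\begin{tabular}{ccccc}
\hline
system & $\omega$ & $t$ & $(k-k')f$ & $\lambda_s$\\
\hline
KN & $k^2$ & $2\eta$ & $\eta/\eta'$ & $k/\eta$\\
GI & $k^2$ & $2\eta'$ & $1$ & $k$\\
FL & $k^2/\eta$ & $(\eta+\eta')/\eta$ & $\eta/\eta'$ & $k/\eta$\\
\hline
\end{tabular}
\end{center}
So the GI system is equivalent to $H_2$ to all orders, while the KN and FL systems differ only in their dispersion. More generally, \eqref{cubic} shows that all flows of one hierarchy share the same $r$. The passage from positive to negative or rational flows changes only $\omega$.

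In these examples all simple ideals carry the same M\"obius coordinate. Theorem~\ref{T2} allows an arbitrary coordinate on each ideal, and shows that the simple ideals admit no other invariant deformations.

\section{Modelling with higher order NLS equations}

Physical models are usually kept to first order in $\ep$. Then $F^{(1)}$ contains a linear term of third order and cubic terms with one derivative. For $R\in\mathrm{End}\,\fk$, define
\[
\Phi_R=2\Big([R[q,Dp],q]+[R[q,p],Dq],\ -[R[Dq,p],p]-[R[q,p],Dp]\Big).
\]

\begin{theorem}\label{T3}
A perturbation is integrable to first order if and only if
\begin{equation}\label{first}
F^{(1)}=\beta H_3+\Phi_R+\br{kc}{H_2},\qquad \beta\in\C,\quad R\in\mathrm{End}\,\fk,\quad c\in\fa .
\end{equation}
With $d=\dim\fm^+$ and $\kappa=\dim\fk$, this amounts to exactly $3d^4+d^3-\kappa^2+\kappa-1$ independent linear conditions on $F^{(1)}$.
\end{theorem}

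\begin{proof}
For $r=\mathrm{Id}/(k-k')+\ep R$, the terms of order $\ep$ in \eqref{CYBE} cancel for every constant $R$. The field $\Phi_R$ has amplitude $2(k-k')R\mu$. By Lemma~\ref{L2}, a cubic field of weight three is determined by its amplitude. So \eqref{model} equals $H_2+\ep(\beta H_3+\Phi_R)$, with $\beta=\omega_1$. The fields of weight one are the linear fields $kc$, and \eqref{first} follows from Theorem~\ref{T1}.

By \eqref{lin}, the amplitude of $\br{kc}{H_2}$ is $2k'\mu(cu)-2k[c,\mu(u)]$. So \eqref{first} vanishes exactly when $\beta=0$ and $R\mu(u)=[c,\mu(u)]=\mu(cu)$. By Lemma~\ref{L7}(i), this means $c\in\fk$ and $R=\ad c$. Hence the fields \eqref{first} form a space of dimension $1+\kappa^2+2d^2-\kappa$. The space of all fields of weight three has dimension $2d^2+2d^4+d^3(d+1)$.
\end{proof}

The identity $[D^2q,p]-[q,D^2p]=D([Dq,p]-[q,Dp])$ gives $\Phi_R=\br{Z_R}{H_2}$ for the nonlocal field $Z_R=([y,q],[y,p])$, where $y=RD^{-1}[q,p]$. So \eqref{first} describes the equations that a transformation of Kodama's type \cite{Ko} reduces to the Hirota system $H_2+\ep\beta H_3$.

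If $F^{(1)}$ is $K$-invariant, we may average \eqref{first} over $K$. Then $R=\sum R_s\pi_s$, $c$ is a pair of scalars, and
\begin{equation}\label{firstinv}
F^{(1)}=\beta H_3+\gamma\big([[q,Dp],q],\,-[[Dq,p],p]\big)+\sum_{s=0}^{\nu-1}R_s\Phi_{\pi_s}.
\end{equation}
The $q$-component has linear part $\beta D^3q$, and its cubic part has amplitude $2(k-k')R\mu-2\gamma k'\mu$. It therefore determines all $\nu+2$ parameters.

Let $\theta$ be the conjugation of $\fg$ with respect to its compact form. Compatibility with the reduction $p=\theta q$ means $F^-=-\theta F^+$. Each of the $\nu+2$ fields in \eqref{firstinv} has this property, so the reduction holds exactly when $\beta$, $\gamma$ and the $R_s$ are real.

\begin{corollary}
Among the $q$-components of $K$-invariant fields of weight three, those of the form \eqref{firstinv} have codimension $0$ if the symmetric space has rank one, and codimension $2$ otherwise.
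\end{corollary}

\begin{proof}
The $\fk$-module $S^2\fm^+$ has $\sigma$ irreducible summands, where $\sigma=1$ in rank one and $\sigma=2$ otherwise \cite{Sch}. By Kostant's theorem \cite{Kos}, $\Lambda^2\fm^+$ has one summand for each node of the Dynkin diagram adjacent to the node that defines $J$. There are $\nu-1$ such nodes. All these summands are non-isomorphic, because the weights of $\fm^+$ are simple.

So there are $\sigma+\nu-1$ invariant cubic terms containing $Dq$, and $\sigma$ containing $Dp$. With $D^3q$ the total is $2\sigma+\nu$, and the codimension is $2\sigma-2$.
\end{proof}

For one component this is Kodama's result that every real triple of coefficients is integrable to first order. The corollary shows that this property holds in rank one and fails on every other irreducible Hermitian symmetric space.

As an example, take {\bf A.III} with matrices that have at least two rows and two columns. The general invariant HNLS equation is
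\begin{equation}\label{AIII}
\begin{split}
i\q_t+\q_{xx}+2\q\q^\dagger\q+i\ep\Big(&a_0\q_{xxx}+a_1\q_x\q^\dagger\q+a_2\q\q^\dagger\q_x+a_3\q\q_x^\dagger\q\\
&+b_1\tr(\q\q^\dagger)\q_x+b_2\tr(\q_x\q^\dagger)\q+b_3\tr(\q\q_x^\dagger)\q\Big)=0 .
\end{split}
\end{equation}
For invariant $R$, the element $R[q,p]$ acts on a matrix $\bm u$ as $c_1\q\p\bm u+c_2\bm u\p\q+c_0\tr(\q\p)\bm u$, with arbitrary constants $c_0,c_1,c_2$. Hence
\[
\tfrac12\Phi_R^+=c_1\,\q D(\p\q)+c_2\,D(\q\p)\q+c_0\big(\tr(\q\,D\p)\q+\tr(\q\p)D\q\big).
\]
The parameters $\beta,c_2,c_1,\gamma$ make $a_0,a_1,a_2,a_3$ arbitrary. So \eqref{AIII} is integrable to first order if and only if its coefficients are real and
\[
b_2=0,\qquad b_1=b_3 .
\]
By Theorem~\ref{T2}, every such equation is the truncation of a local system that is integrable to all orders.

\section{Conclusions}

On any irreducible Hermitian symmetric space, an asymptotically integrable NLS system has two invariants, a dispersion law and an $r$-matrix for the isotropy algebra. They are complete, and they are subject only to the Yang--Baxter equation. They extend the first order ratios of \cite{I23} to all orders and to any number of components. The flows of the quadratic pencil are particular members of the invariant family \eqref{inv}.

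The results concern formal series in $\ep$, and we make no claim about their convergence. Outside the invariant case we have solved \eqref{CYBE} in full only at first order. It remains to decide which pairs $(\omega,r)$ can be summed to closed equations with a Lax pair, as happens for the quadratic pencil.

\end{document}
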